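\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Existence Proof for Multidimensional Infinite-Horizon Markovian Backward Stochastic Differential Equations with Continuous Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Hamad\`ene, Shi, and Wu: a multidimensional infinite-horizon Markovian backward stochastic differential equation over a nondegenerate diffusion has a Markovian solution when its generator is continuous and of linear growth in the backward variables, with integrable growth coefficients. We take the value of the generator along the solution as the unknown and obtain it as a fixed point of a weakly continuous map on a ball of $L^2$. The required compactness comes from an elementary coupling, which is proved in full. Neither heat kernel bounds, nor a domination condition, nor an approximation of the generator is used. The argument also removes a local integrability assumption from the theorem and from its application to nonzero-sum differential games.
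\end{abstract}

\noindent\textbf{Keywords:} Infinite-horizon backward stochastic differential equations, Continuous coefficients, Schauder--Tychonoff theorem, Coupling, Markov representation, Nash equilibrium

\medskip
\noindent\textbf{Mathematics Subject Classification:} 60H10, 47H10, 91A15

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) initiated by Pardoux and Peng \cite{PP} rests on a Lipschitz condition. For systems, where there is no general comparison theorem, dropping that condition calls for a compactness argument. We study this question for the diffusion
\begin{equation*}
X_s=\tilde a+\int_0^s b(r,X_r)\,\dd r+\int_0^s\sigma(r,X_r)\,\dd W_r
\end{equation*}
and the $\R^m$-valued infinite-horizon BSDE
\begin{equation}\label{eq:bsde}
y_s=\int_s^\infty f(r,X_r,y_r,z_r)\,\dd r-\int_s^\infty z_r\,\dd W_r,\qquad s\ge0.
\end{equation}
The generator $f$ is Borel, continuous in $(y,z)$, and satisfies
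\begin{equation}\label{eq:growth}
|f(s,x,y,z)|\le\beta_{1,s}(1+|x|^p+|y|)+\beta_{2,s}|z|,
\end{equation}
where $\beta_1$ and $\beta_2^2$ are integrable on $[0,\infty)$.

Hamad\`ene, Lepeltier, and Peng \cite{HLP} solved the finite-horizon problem under a domination condition on the laws of the forward process. Hamad\`ene, Shi, and Wu \cite[Theorem 5.4]{HSW} recently solved \eqref{eq:bsde}, and theirs is the only earlier proof known to us. They approximate $f$ by inf-convolutions and solve the resulting Lipschitz equations. They then build a Markov representation common to all initial pairs, using Picard iteration and excessive functions. A local $L^q$-domination property, derived from Aronson's estimates after conjugation by a linear flow, lets them pass to the limit in $y$, then in $z$, and then in the generator. From these two papers we keep the principle that weak convergence of generators should force strong convergence of solutions.

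Compactness and fixed points have also been combined in related settings. Klimsiak \cite{K} used compactness of the resolvent of a Markov process and Schauder's theorem for semilinear systems without gradient dependence. Cheridito and Nam \cite{CN} applied Schauder-type theorems to BSDEs, obtaining compactness from Gaussian Sobolev spaces. By a different route, Addona, Angiuli, Lorenzi, and Tessitore \cite{AALT} treated finite-horizon systems with H\"older generators through gradient estimates.

Our approach is as follows. Put $\lambda=\beta_1+\beta_2^2$. For a function $g(s,x)$, the BSDE with the prescribed generator $\lambda_sg(s,X_s)$ is solved by a conditional expectation; call its solution $(y^g,z^g)$. Solving \eqref{eq:bsde} then amounts to finding $g$ such that
\begin{equation*}
\lambda_s\,g(s,X_s)=f(s,X_s,y^g_s,z^g_s).
\end{equation*}
The contributions of the paper are the following.

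(i) We solve this equation by one application of the Schauder--Tychonoff theorem, on the whole half-line and for the original $f$. The only auxiliary BSDE is the one with a prescribed generator, so the Lipschitz theory is not needed.

(ii) We replace density bounds and domination by equicontinuity of the transition operators, which follows from Girsanov's theorem (Lemma \ref{le:coupling}). This gives convergence of $y^g$ in $L^1$, and a single use of It\^o's formula transfers the convergence to $z^g$ (inequality \eqref{eq:z}).

(iii) We obtain the full conclusion of \cite[Theorem 5.4]{HSW} under weaker hypotheses (Theorem \ref{th:main} and Remark \ref{re:compare}). The higher local integrability of $\beta_1,\beta_2$ assumed there is unnecessary, and dissipativity serves only to verify a moment condition.

Section \ref{se2} fixes the notation. Section \ref{se3} treats the forward equation, and Section \ref{se4} the BSDE with a prescribed generator. The existence theorem is proved in Section \ref{se5} and applied to games in Section \ref{se6}. Section \ref{se7} contains closing comments.

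\section{Notations}\label{se2}

Let $W$ be an $n$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{t\ge0}$. Vectors and matrices carry the Euclidean norm $|\cdot|$. We write $S^2_\F(0,\infty;\R^m)$ for the continuous adapted processes with $\E\sup_{s\ge0}|y_s|^2<\infty$, and $L^2_\F(0,\infty;\R^{m\times n})$ for the progressively measurable processes with $\E\int_0^\infty|z_s|^2\dd s<\infty$. For processes, ``a.e.'' refers to $\dd\PP\otimes\dd s$ on $\Omega\times[0,\infty)$. The constant $C$ may change from line to line.

Besides textbook stochastic calculus \cite{Ku,RY}, we use two facts about weak convergence.

\smallskip
\noindent\textbf{(F1)} A weakly sequentially continuous map from a closed ball of a separable Hilbert space into itself has a fixed point. Indeed, the ball is compact and metrizable in the weak topology, and by the Schauder--Tychonoff theorem \cite{T} a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

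\smallskip
\noindent\textbf{(F2)} On a finite measure space, a sequence that is bounded in $L^2$ and converges almost everywhere also converges weakly in $L^2$, to the same limit. Indeed, it converges in $L^1$ by uniform integrability, and bounded functions are dense in $L^2$.

\section{Infinite-Horizon SDE}\label{se3}

For $(t,a)\in[0,\infty)\times\R^n$, set $x^{t,a}_s=a$ for $s\le t$ and
\begin{equation}\label{eq:sde}
x^{t,a}_s=a+\int_t^s b(r,x^{t,a}_r)\,\dd r+\int_t^s\sigma(r,x^{t,a}_r)\,\dd W_r,\qquad s\ge t.
\end{equation}

\noindent\textbf{Assumption 1.} The map $(b,\sigma):[0,\infty)\times\R^n\to\R^n\times\R^{n\times n}$ is Borel and $\sigma$ is invertible. For every $T>0$ there is a constant $L_T$ such that, for all $s\le T$ and $x,x'\in\R^n$,

\noindent (i) $|b(s,x)-b(s,x')|+|\sigma(s,x)-\sigma(s,x')|\le L_T|x-x'|$;

\noindent (ii) $|b(s,0)|+|\sigma(s,0)|+|\sigma^{-1}(s,x)|\le L_T$.

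\medskip
Fix $\tilde a\in\R^n$ and let $X=x^{0,\tilde a}$. By the classical Lipschitz theory, \eqref{eq:sde} has a strong solution, unique pathwise and in law, and $(t,a)\mapsto x^{t,a}_s$ is continuous in probability for each $s$. Moreover, given $\F_t$, the process $(X_s,W_s-W_t)_{s\ge t}$ has the law of $(x^{t,a}_s,W_s-W_t)_{s\ge t}$ evaluated at $a=X_t$. We call this the Markov property. For bounded Borel $\phi:\R^n\to\R^m$, write $P_{t,T}\phi(a)=\E\phi(x^{t,a}_T)$.

The next lemma is the only step of the existence proof that uses nondegeneracy. The estimate is of a classical type, and our proof is a version of Wang's coupling by change of measure \cite{W}, written so that only Lipschitz equations occur.

\begin{lemma}\label{le:coupling}
Let Assumption 1 hold and let $0\le t<T$. There is a constant $C=C(t,T,L_T)$ such that, for every Borel $\phi$ with $|\phi|\le1$,
\begin{equation*}
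|P_{t,T}\phi(a')-P_{t,T}\phi(a)|\le C|a'-a|^{1/2},\qquad a,a'\in\R^n.
\end{equation*}
\end{lemma}

\begin{proof}
We may suppose that $\delta:=|a'-a|\in(0,1]$. Write $x=x^{t,a}$, and let $V$ solve on $[t,T]$
\begin{equation*}
\dd V_s=\frac{b(s,x_s+(T-s)V_s)-b(s,x_s)}{T-s}\,\dd s+\frac{\sigma(s,x_s+(T-s)V_s)-\sigma(s,x_s)}{T-s}\,\dd W_s,
\end{equation*}
with $V_t=(a'-a)/(T-t)$. As functions of $V_s$, the two coefficients are $L_T$-Lipschitz and vanish at $0$. Hence $V$ exists, is continuous on the closed interval $[t,T]$, and satisfies $\E\sup_{t\le s\le T}|V_s|^2\le C\delta^2$. The process $x'_s:=x_s+(T-s)V_s$ satisfies
\begin{equation}\label{eq:bridge}
x'_t=a',\qquad x'_T=x_T,\qquad \dd x'_s=\big(b(s,x'_s)-V_s\big)\dd s+\sigma(s,x'_s)\,\dd W_s.
\end{equation}
We remove the extra drift for as long as it is small. Put
\begin{gather*}
\tau=\inf\{s\in[t,T]:|V_s|^2\ge\delta\}\wedge T,\qquad \theta_s=\sigma^{-1}(s,x'_s)V_s\one_{[t,\tau)}(s),\\
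R=\exp\Big(\int_t^T\theta_s^\top\dd W_s-\frac12\int_t^T|\theta_s|^2\dd s\Big).
\end{gather*}
Markov's inequality gives $\PP(\tau<T)\le C\delta$. Since $|\theta|^2\le L_T^2\delta$, we have $\E R=1$ and $\E|R-1|^2\le e^{L_T^2T\delta}-1\le C\delta$.

By Girsanov's theorem, $W'=W-\int_0^\cdot\theta_s\dd s$ is a Brownian motion under $R\,\dd\PP$. Let $x''$ solve \eqref{eq:sde} from $(t,a')$ with $W'$ in place of $W$. Uniqueness in law gives $P_{t,T}\phi(a')=\E[R\phi(x''_T)]$. By \eqref{eq:bridge}, $x'$ solves the same equation up to time $\tau$, so $x''=x'$ on $[t,\tau]$. In particular $x''_T=x_T$ on $\{\tau=T\}$, and
\begin{equation*}
|P_{t,T}\phi(a')-P_{t,T}\phi(a)|=\big|\E[R\phi(x''_T)-\phi(x_T)]\big|\le\E|R-1|+2\PP(\tau<T)\le C\delta^{1/2}.\qedhere
\end{equation*}
\end{proof}

The following standard bound (compare \cite[Theorem 3.2]{HSW}) is needed only to check that our hypotheses cover those of \cite{HSW}.

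\begin{lemma}\label{le:moment}
Let Assumption 1 hold. If $\sigma$ is bounded and $\langle x,b(s,x)\rangle\le-\alpha|x|^2+c|x|$ for some $\alpha,c>0$, then $\sup_{s\ge0}\E|X_s|^{2p}<\infty$ for every $p\ge0$.
\end{lemma}

\begin{proof}
For $G(x)=(1+|x|^2)^{p+1}$ we have
\begin{equation*}
\langle\nabla G,b\rangle+\tfrac12\operatorname{Tr}(\sigma^\top D^2G\,\sigma)\le-2\alpha G+C(1+|x|^2)^{p+1/2}\le-\alpha G+C.
\end{equation*}
It\^o's formula for $e^{\alpha s}G(X_s)$, localization, and Fatou's lemma give $\E G(X_s)\le G(\tilde a)+C/\alpha$.
\end{proof}

\section{Infinite-Horizon Markovian BSDE with a Prescribed Generator}\label{se4}

Assumption 1 is in force throughout this section. Fix an integrable Borel function $\lambda:[0,\infty)\to(0,\infty)$, and put
\begin{equation*}
w_s=\exp\Big(4\int_0^s\lambda_r\,\dd r\Big),\qquad \mu(B)=\E\int_0^\infty w_s\lambda_s\one_B(s,X_s)\,\dd s.
\end{equation*}
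The weight $w$ is bounded and at least $1$. Thus $\mu$ is a finite Borel measure on $[0,\infty)\times\R^n$, and $\mu(B)=0$ if and only if $(s,X_s)\notin B$ a.e. We work in the separable Hilbert space $\HH=L^2(\mu;\R^m)$, whose norm is given by
\begin{equation*}
\|g\|^2=\E\int_0^\infty w_s\lambda_s|g(s,X_s)|^2\,\dd s.
\end{equation*}

For $g\in\HH$, the Cauchy--Schwarz inequality gives $\E(\int_0^\infty\lambda_r|g(r,X_r)|\dd r)^2\le C\|g\|^2$. Set $\xi_s=\int_s^\infty\lambda_rg(r,X_r)\dd r$. Let $y^g$ be the continuous version of $\E[\xi_s|\F_s]$, and define $z^g$ by the martingale representation $\xi_0=\E\xi_0+\int_0^\infty z^g_r\dd W_r$. Then
\begin{equation}\label{eq:linear}
y^g_s=\int_s^\infty\lambda_rg(r,X_r)\,\dd r-\int_s^\infty z^g_r\,\dd W_r,\qquad s\ge0,
\end{equation}
and in particular $y^g_s\to0$ a.s.\ as $s\to\infty$. The map $g\mapsto(y^g,z^g)$ is linear, and by Doob's inequality and the It\^o isometry,
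\begin{equation}\label{eq:bounded}
\E\sup_{s\ge0}|y^g_s|^2+\E\int_0^\infty|z^g_s|^2\dd s\le C\|g\|^2.
\end{equation}

We begin with two estimates. The first is the usual weighted energy inequality, as in \cite{EPQ,HSW}. The second adapts the method of bounded test functions used by Boccardo and Murat \cite{BM} to prove almost everywhere convergence of gradients.

\begin{lemma}\label{le:ito}
For every $g\in\HH$,
\begin{align}
\E\int_0^\infty w_s\big(2\lambda_s|y^g_s|^2+|z^g_s|^2\big)\dd s&\le\frac12\|g\|^2,\label{eq:energy}\\
\E\int_0^\infty\frac{|z^g_s|^2}{(1+|y^g_s|^2)^{3/2}}\,\dd s&\le2\|g\|\Big(\int_0^\infty\lambda_s\E|y^g_s|\,\dd s\Big)^{1/2}.\label{eq:z}
\end{align}
\end{lemma}

\begin{proof}
Drop the superscript and write $g_s=g(s,X_s)$. We apply It\^o's formula twice on $[0,\infty)$. Both stochastic integrals are uniformly integrable martingales, by \eqref{eq:bounded} and the Burkholder--Davis--Gundy inequality. For $w_s|y_s|^2$ we get
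\begin{equation*}
|y_0|^2+\E\int_0^\infty w_s\big(4\lambda_s|y_s|^2+|z_s|^2\big)\dd s=2\,\E\int_0^\infty w_s\lambda_s\langle y_s,g_s\rangle\,\dd s.
\end{equation*}
Since $2\langle y,g\rangle\le2|y|^2+\frac12|g|^2$, this proves \eqref{eq:energy}.

Next let $\psi(y)=(1+|y|^2)^{1/2}$. Then $|\nabla\psi(y)|^2\le|y|$ and $D^2\psi=\psi^{-3}(\psi^2I-yy^\top)\ge\psi^{-3}I$. For $\psi(y_s)$ we get
\begin{equation*}
\psi(y_0)-1+\frac12\,\E\int_0^\infty\operatorname{Tr}\big(z_s^\top D^2\psi(y_s)z_s\big)\dd s=\E\int_0^\infty\lambda_s\langle\nabla\psi(y_s),g_s\rangle\,\dd s.
\end{equation*}
As $\psi\ge1$, the Cauchy--Schwarz inequality gives \eqref{eq:z}.
\end{proof}

We turn to the Markov representation. Results of this kind are well known \cite{EPQ,HSW}. We need only one initial point, and in that case a direct proof is available, based on the formula for $z$ used in time discretization \cite{BT}.

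\begin{lemma}\label{le:markov}
For every $g\in\HH$ there are Borel functions $\gamma^g_1:[0,\infty)\times\R^n\to\R^m$ and $\gamma^g_2:[0,\infty)\times\R^n\to\R^{m\times n}$ such that
\begin{equation*}
y^g_s=\gamma^g_1(s,X_s)\quad\text{for all }s\ge0,\ \PP\text{-a.s.},\qquad\text{and}\qquad z^g_s=\gamma^g_2(s,X_s)\quad\text{a.e.}
\end{equation*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $g$ be bounded and continuous. The variables $\xi^{t,a}=\int_t^\infty\lambda_rg(r,x^{t,a}_r)\dd r$ are uniformly bounded and continuous in probability with respect to $(t,a)$. Hence, for $\varepsilon>0$, the functions
\begin{equation*}
\eta(t,a)=\E\xi^{t,a},\qquad\zeta_\varepsilon(t,a)=\varepsilon^{-1}\E\big[\xi^{t,a}(W_{t+\varepsilon}-W_t)^\top\big]
\end{equation*}
are continuous. The Markov property gives $y^g_t=\eta(t,X_t)$ a.s.\ for each $t$, and then for all $t$ simultaneously, since both sides are continuous. Because $\xi_t=y^g_t+\int_t^\infty z^g_r\dd W_r$, it also gives
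\begin{equation*}
\zeta_\varepsilon(t,X_t)=\varepsilon^{-1}\E\big[\xi_t(W_{t+\varepsilon}-W_t)^\top\big|\F_t\big]=\E\Big[\frac1\varepsilon\int_t^{t+\varepsilon}z^g_r\,\dd r\Big|\F_t\Big].
\end{equation*}
By Jensen's inequality and the continuity of translations in $L^2$,
\begin{equation*}
\E\int_0^\infty|\zeta_\varepsilon(t,X_t)-z^g_t|^2\dd t\le\E\int_0^\infty\Big|\frac1\varepsilon\int_t^{t+\varepsilon}z^g_r\,\dd r-z^g_t\Big|^2\dd t\xrightarrow{\varepsilon\to0}0.
\end{equation*}

\textbf{Step 2.} Let $g\in\HH$. Bounded continuous functions are dense in $\HH$. By Step 1, linearity, and \eqref{eq:bounded}, there are therefore continuous functions $\eta^k,\zeta^k$ with
\begin{equation*}
\E\sup_{s\ge0}|\eta^k(s,X_s)-y^g_s|^2+\E\int_0^\infty|\zeta^k(s,X_s)-z^g_s|^2\dd s\le2^{-k}.
\end{equation*}
Summing over $k$ shows that $\eta^k(s,X_s)\to y^g_s$ uniformly in $s$, a.s., and that $\zeta^k(s,X_s)\to z^g_s$ a.e. Define $\gamma^g_1=\lim_k\eta^k$ and $\gamma^g_2=\lim_k\zeta^k$, each being set to $0$ where its sequence does not converge.
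\end{proof}

The main result of this section turns weak convergence into almost everywhere convergence.

\begin{theorem}\label{th:compact}
If $g_k\to g$ weakly in $\HH$, then $(y^{g_k},z^{g_k})\to(y^g,z^g)$ a.e.\ along a subsequence.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that, for each $t\ge0$, the linear operator $g\mapsto y^g_t$ is compact from $\HH$ to $L^1(\Omega;\R^m)$. For $T>t$ and $N>0$, let
\begin{equation*}
\mathcal K_{T,N}=\{P_{t,T}\phi(X_t):\phi\text{ Borel},\ |\phi|\le N\}.
\end{equation*}
By Lemma \ref{le:coupling} and the Arzel\`a--Ascoli theorem, any sequence of such functions $P_{t,T}\phi$ has a subsequence converging pointwise on $\R^n$. By bounded convergence, $\mathcal K_{T,N}$ is relatively compact in $L^1$.

Let $\|g\|\le1$ and take $\phi=\gamma^g_1(T,\cdot)\one_{\{|\gamma^g_1(T,\cdot)|\le N\}}$. By \eqref{eq:linear} and the Markov property,
\begin{equation*}
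y^g_t-P_{t,T}\phi(X_t)=\E\Big[\int_t^T\lambda_rg(r,X_r)\,\dd r+y^g_T\one_{\{|y^g_T|>N\}}\Big|\F_t\Big].
\end{equation*}
The $L^1$ norm of the right-hand side is at most $(\int_t^T\lambda_r\dd r)^{1/2}+C/N$, where $C$ is the constant in \eqref{eq:bounded}. This bound does not depend on $g$, and it tends to $0$ as $T\downarrow t$ and $N\to\infty$. Hence the image of the unit ball is totally bounded.

\textbf{Step 2.} By linearity we may take $g=0$. A compact operator sends weakly null sequences to norm null sequences, so $\E|y^{g_k}_t|\to0$ for every $t$. Since $\sup_k\|g_k\|<\infty$, estimate \eqref{eq:bounded} and dominated convergence give the first limit below, and \eqref{eq:z} then gives the second:
\begin{equation*}
\E\int_0^\infty\lambda_s|y^{g_k}_s|\,\dd s\to0,\qquad\E\int_0^\infty\frac{|z^{g_k}_s|^2}{(1+|y^{g_k}_s|^2)^{3/2}}\,\dd s\to0.
\end{equation*}
Along a subsequence both integrands tend to $0$ a.e. As $\lambda>0$, it follows that $y^{g_k}\to0$ a.e., and then that $z^{g_k}\to0$ a.e.
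\end{proof}

\section{Existence of Solutions for Continuous Coefficients}\label{se5}

We return to \eqref{eq:bsde}, with $f:[0,\infty)\times\R^n\times\R^m\times\R^{m\times n}\to\R^m$ Borel.

\medskip
\noindent\textbf{Assumption 2.} (i) $f(s,x,\cdot,\cdot)$ is continuous for every $(s,x)$.

\noindent (ii) There are $p\ge0$ and Borel functions $\beta_1,\beta_2:[0,\infty)\to(0,\infty)$ such that, for almost every $s$, \eqref{eq:growth} holds for all $(x,y,z)$.

\noindent (iii) $\int_0^\infty\beta_{1,s}(1+\E|X_s|^{2p})\,\dd s<\infty$ and $\int_0^\infty\beta_{2,s}^2\,\dd s<\infty$.

\begin{theorem}\label{th:main}
Under Assumptions 1 and 2, equation \eqref{eq:bsde} has a solution $(y,z)\in S^2_\F(0,\infty;\R^m)\times L^2_\F(0,\infty;\R^{m\times n})$ of the form
\begin{equation*}
y_s=\gamma_1(s,X_s)\quad\text{for all }s\ge0,\ \PP\text{-a.s.},\qquad z_s=\gamma_2(s,X_s)\quad\dd\PP\otimes\dd s\text{-a.e.},
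\end{equation*}
where $\gamma_1:[0,\infty)\times\R^n\to\R^m$ and $\gamma_2:[0,\infty)\times\R^n\to\R^{m\times n}$ are Borel.
\end{theorem}

\begin{proof}
Apply Section \ref{se4} with $\lambda=\beta_1+\beta_2^2$. For $g\in\HH$ define
\begin{equation*}
\Phi(g)(s,x)=\lambda_s^{-1}f\big(s,x,\gamma^g_1(s,x),\gamma^g_2(s,x)\big).
\end{equation*}
By Lemma \ref{le:markov},
\begin{equation}\label{eq:Phi}
\lambda_s\Phi(g)(s,X_s)=f(s,X_s,y^g_s,z^g_s)\quad\text{a.e.},
\end{equation}
so $g$ determines $\Phi(g)$ up to a $\mu$-null set.

\textbf{Step 1.} We show that $\Phi$ preserves a ball. By \eqref{eq:growth} and the Cauchy--Schwarz inequality in $\R^2$,
\begin{equation*}
\lambda_s^{-1}|f(s,x,y,z)|^2\le\beta_{1,s}(1+|x|^p+|y|)^2+|z|^2\le2\beta_{1,s}(1+|x|^p)^2+2\lambda_s|y|^2+|z|^2.
\end{equation*}
Together with \eqref{eq:Phi} and \eqref{eq:energy}, this gives
\begin{equation*}
\|\Phi(g)\|^2\le M+\frac12\|g\|^2,\qquad M:=2\,\E\int_0^\infty w_s\beta_{1,s}(1+|X_s|^p)^2\dd s<\infty.
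\end{equation*}
Thus $\Phi$ maps $\mathcal B=\{g\in\HH:\|g\|^2\le2M\}$ into itself.

\textbf{Step 2.} We show that $\Phi$ is weakly sequentially continuous on $\mathcal B$. Let $g_k\to g$ weakly in $\mathcal B$. By Theorem \ref{th:compact}, \eqref{eq:Phi}, and the continuity of $f$ in $(y,z)$, every subsequence has a further subsequence along which $\Phi(g_k)\to\Phi(g)$ $\mu$-almost everywhere. By Step 1 and (F2), this convergence also holds weakly in $\HH$. Hence the whole sequence $\Phi(g_k)$ converges weakly to $\Phi(g)$.

\textbf{Step 3.} By (F1) there is $g\in\mathcal B$ with $\Phi(g)=g$. For this $g$, identity \eqref{eq:Phi} turns \eqref{eq:linear} into \eqref{eq:bsde}. The pair $(y^g,z^g)$ has the required integrability by \eqref{eq:bounded}, and the required form by Lemma \ref{le:markov}.
\end{proof}

\begin{remark}\label{re:compare}
Theorem \ref{th:main} contains \cite[Theorem 5.4]{HSW}. In that theorem $b(s,x)=Ax+F(s,x)$ with $\langle x,Ax\rangle\le-\alpha|x|^2$, the functions $F,\sigma,\sigma^{-1}$ are bounded, and $F,\sigma$ are Lipschitz in $x$. So Assumption 1 holds and Lemma \ref{le:moment} applies. The generator there satisfies Assumption 2(i)--(ii) with $\int_0^\infty(\beta_{1,s}+\beta_{2,s}^2)\dd s<\infty$, and Assumption 2(iii) follows from Lemma \ref{le:moment}. The further hypothesis of \cite{HSW}, that $\beta_1\in L^q_{\mathrm{loc}}$ and $\beta_2\in L^{2q/(2-q)}_{\mathrm{loc}}$ for some $q\in(1,2)$, has not been used.
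\end{remark}

\section{Nonzero-Sum Differential Games}\label{se6}

For completeness we deduce the equilibrium result \cite[Theorem 6.5]{HSW}, following the verification argument of \cite{HLP,HSW}. Let $U_1,U_2$ be compact metric spaces. An admissible pair is a progressively measurable process $u=(u^1,u^2)$ with values in $U_1\times U_2$. Let $h$ (with values in $\R^n$) and $l_1,l_2$ (real valued) be Borel functions on $[0,\infty)\times\R^n\times U_1\times U_2$. For a row vector $z^i\in\R^{1\times n}$ put
\begin{equation*}
H_i(s,x,z^i,u)=z^i\sigma^{-1}(s,x)h(s,x,u)+l_i(s,x,u),\qquad i=1,2.
\end{equation*}

\noindent\textbf{Assumption 3.} (i) $|\sigma^{-1}(s,x)h(s,x,u)|\le\beta_{2,s}$ and $|l_i(s,x,u)|\le\beta_{1,s}(1+|x|^p)$, where $p\ge0$ and the positive functions $\beta_1,\beta_2$ satisfy Assumption 2(iii).

\noindent (ii) There is a Borel map $\bar u=(\bar u^1,\bar u^2)$ of $(s,x,z^1,z^2)$, with values in $U_1\times U_2$, such that for all $(u^1,u^2)\in U_1\times U_2$,
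\begin{equation*}
H_1(s,x,z^1,\bar u)\le H_1(s,x,z^1,u^1,\bar u^2),\qquad H_2(s,x,z^2,\bar u)\le H_2(s,x,z^2,\bar u^1,u^2).
\end{equation*}

\noindent (iii) The functions $f_i(s,x,z):=H_i(s,x,z^i,\bar u(s,x,z))$ are continuous in $z=(z^1,z^2)$.

\medskip
For an admissible pair $u$, set $\theta^u_s=\sigma^{-1}(s,X_s)h(s,X_s,u_s)$ and
\begin{equation*}
\rho^u=\exp\Big(\int_0^\infty(\theta^u_s)^\top\dd W_s-\frac12\int_0^\infty|\theta^u_s|^2\dd s\Big).
\end{equation*}
Since $\int_0^\infty|\theta^u_s|^2\dd s$ is bounded, $\rho^u$ is a square integrable probability density. Let $\E^u$ denote expectation under $\rho^u\dd\PP$; under this measure $W^u=W-\int_0^\cdot\theta^u_s\dd s$ is a Brownian motion. Player $i$ minimizes $J_i(u)=\E^u\int_0^\infty l_i(s,X_s,u_s)\dd s$.

\begin{theorem}\label{th:game}
Under Assumptions 1 and 3 there is a Borel map $\Upsilon:[0,\infty)\times\R^n\to U_1\times U_2$ such that $\hat u_s=\Upsilon(s,X_s)$ is a Nash equilibrium. That is, $J_1(\hat u)\le J_1(u^1,\hat u^2)$ and $J_2(\hat u)\le J_2(\hat u^1,u^2)$ for every admissible pair $(u^1,u^2)$.
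\end{theorem}

\begin{proof}
The generator $f=(f_1,f_2)^\top$ satisfies Assumption 2 with $\sqrt2\beta_1$ in place of $\beta_1$. Take $(y,z)$ and $\gamma_2$ from Theorem \ref{th:main}, and set $\Upsilon(s,x)=\bar u(s,x,\gamma_2(s,x))$. Let $u$ be admissible. The variables $(\int_0^\infty|z_s|^2\dd s)^{1/2}$ and $\int_0^\infty\beta_{1,s}(1+|X_s|^p)\dd s$ lie in $L^2(\PP)$, so they are integrable under $\rho^u\dd\PP$. In particular $\E^u\int_0^\infty z^i_s\dd W^u_s=0$. Writing \eqref{eq:bsde} at $s=0$ in terms of $W^u$ and taking expectations, we find
\begin{equation*}
J_i(u)-y^i_0=\E^u\int_0^\infty\big[H_i(s,X_s,z^i_s,u_s)-H_i(s,X_s,z^i_s,\hat u_s)\big]\dd s.
\end{equation*}
The right-hand side vanishes for $u=\hat u$. By Assumption 3(ii), it is nonnegative when $u$ differs from $\hat u$ only in its $i$th component.
\end{proof}

\section{Conclusion}\label{se7}

The existence theorem for \eqref{eq:bsde} follows from properties of the linear equation \eqref{eq:linear}. Its solutions are Markovian, they satisfy an energy inequality, and they converge almost everywhere along a subsequence when the data converge weakly. The nonlinearity enters only through its growth bound and its continuity, and the infinite horizon is absorbed into the finite measure $\mu$. The one tool used here and not in \cite{HSW} that goes beyond basic real and stochastic analysis is the Schauder--Tychonoff theorem. Accordingly, our argument gives existence without exhibiting the solution as a limit of solutions of Lipschitz equations.

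\end{document}
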